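\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,stmaryrd}
\usepackage[colorlinks,linkcolor=blue]{hyperref}

\newcommand{\N}{\mathbb{N}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dimH}{\dim_{\mathrm H}}
\newcommand{\cyl}[1]{\llbracket #1\rrbracket}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{On independent partial quotients and the law of the iterated
logarithm for sequentially restricted continued fractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the law of the iterated logarithm of Stadlbauer and
Zhang for continued fractions whose $n$-th partial quotient is at least
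$\alpha_n$, including its assertions on Hausdorff measure and dimension. The
partial quotients are obtained by rounding independent random variables. This
reduces the limit law to the classical one for i.i.d.\ variables, and the
absolute continuity to one inequality for pairs of points. The proof works under
weaker hypotheses and also covers the measure of the original paper.
\end{abstract}

\section{Introduction and statement of the main result}

Every irrational $x\in[0,1]$ has a unique expansion
\[
x=\cfrac{1}{x_0+\cfrac{1}{x_1+\cdots}}
\]
with partial quotients $x_0,x_1,\ldots\in\N$. Under Lebesgue measure, the
sequence $(\log x_n)$ obeys a law of the iterated logarithm, by a theorem of
Stackelberg (\cite{Stackelberg}). This theorem says nothing about the null sets
\[
X_\alpha:=\{x\in[0,1]\setminus\mathbb Q:\ x_n\geqslant\alpha_n
\text{ for all } n\geqslant0\},
\]
where $(\alpha_n)$ is a sequence of positive integers tending to infinity. Their
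Hausdorff dimension is at most $1/2$ by the work of Good (\cite{Good}), and
\L{}uczak (\cite{Luczak}) found that it is strictly smaller for doubly
exponential $(\alpha_n)$.

Stadlbauer \& Zhang (\cite[Theorem 1.1]{SZ}) proved a law of the iterated
logarithm on $X_\alpha$ and related it to the $1/2$-dimensional Hausdorff measure
$\mu_{1/2}$. The purpose of this note is to give a simple proof of their theorem,
in the following form. As usual, $a_n\ll b_n$ means $a_n=O(b_n)$.

\begin{theorem}\label{theo:main}
Let $\gamma_n\in(0,1]$ solve $\gamma_n\alpha_n^{\gamma_n}=1$. Suppose that
$\sum_n1/\alpha_n<\infty$ or, more generally, that
\begin{equation}\label{eq:hyp}
\alpha_n\to\infty\quad\text{and}\quad
\sum_{k<n}\frac1{\alpha_k}=o\big(\sqrt{n\log\log n}\big).
\end{equation}
Then $X_\alpha$ carries a Borel probability measure $\nu$ such that
\begin{equation}\label{eq:LIL}
\limsup_{n\to\infty}
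\frac{\sum_{k=0}^{n-1}(\gamma_k\log(x_k/\alpha_k)-1)}{\sqrt{2n\log\log n}}=1
\qquad\nu\text{-almost surely.}
\end{equation}
Suppose in addition that, for some $\lambda>1$ and $\epsilon>0$,
\[
\text{\rm(a)}\quad\alpha_n\ll\lambda^n\qquad\text{or}\qquad
\text{\rm(b)}\quad\lambda^n\ll\alpha_n\ll n^{n(1-\epsilon)}.
\]
Then $\nu$ is absolutely continuous with respect to $\mu_{1/2}$, and we have
$\mu_{1/2}(X_\alpha)=\infty$ and $\dimH(X_\alpha)=1/2$.
\end{theorem}

In \cite{SZ}, the summability of $(1/\alpha_n)$ is assumed throughout, and case
(a) has the extra hypothesis $n\ll\alpha_n$. Condition \eqref{eq:hyp} also admits
$\alpha_n=n+1$ and $\alpha_n=\lceil\sqrt{n+1}\,\rceil$. In the summable case, our
measure and the one of \cite{SZ} are bounded by constant multiples of each other
(Proposition \ref{prop:comparison}), so the theorem is recovered for that measure
as well.

The original proof builds the measure from non-stationary transfer operators and
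a contraction in the Wasserstein metric. It then derives decay of correlations
for unbounded observables, applies the invariance principle of Cuny \&
Merlev\`ede (\cite{CM}) to a reverse martingale, and estimates moments up to
order four. Absolute continuity is deduced from the resulting law of large
numbers and an analysis of balls.

None of these steps is needed here. The equation $\gamma_n\alpha_n^{\gamma_n}=1$
says exactly that $u^{-1-\gamma_n}$ is a probability density on
$[\alpha_n,\infty)$. If $Y_n$ has this density, then $\gamma_n\log(Y_n/\alpha_n)$
is a standard exponential variable, whatever the value of $\alpha_n$. We take the
$Y_n$ independent and put $x_n=\lfloor Y_n\rfloor$. Up to rounding errors, the
sum in \eqref{eq:LIL} is then an i.i.d.\ sum, and the Hartman--Wintner theorem
applies. This is the only result beyond basic measure theory that the proof
quotes. For the geometric part, we compare the mass between two points of
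$X_\alpha$ with their distance (Lemma \ref{lemma:two-points}). This involves no
limit theorem and no distinction of cases. The machinery of \cite{SZ} yields
further results, notably an invariance principle for general observables on
non-stationary shifts, which we do not reprove.

Several ingredients have earlier sources. The exponents $\gamma_n$ and the
weights of order $j^{-1-\gamma_n}$ come from \cite{SZ}. Rounding exponentials of
independent exponential variables is a device used by Williams (\cite{Williams})
for record times and Engel series. Product measures are a standard tool for the
dimension of sets with growing digits, see Fan, Liao, Wang \& Wu
(\cite[Lemma 3.2]{FLWW}) and Jordan \& Rams (\cite{JR}). In particular, Lemma
\ref{lemma:two-points} condenses gap and counting estimates of the kind found in
\cite{FLWW}. It is applied through the mass distribution principle
(\cite[Chapter 4]{Falconer}), and the upper bound for the dimension is the usual
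covering argument, which goes back to \cite{Good}.

\section{The law of the iterated logarithm}

We assume \eqref{eq:hyp} from now on. Put $g_n:=1/\gamma_n\geqslant1$. Then
$g_n\log g_n=\log\alpha_n$, so $g_n\to\infty$ and $\gamma_n\to0$. A \emph{word}
of length $n$ is a tuple $w=(w_0,\ldots,w_{n-1})$ of integers
$w_k\geqslant\alpha_k$. Its \emph{cylinder} is
$\cyl w:=\{x\in X_\alpha: x_k=w_k\text{ for }k<n\}$.

\subsection{Independent partial quotients}

Let $E_0,E_1,\ldots$ be independent random variables with $\P(E_n>u)=e^{-u}$ for
$u\geqslant0$. They have mean $1$ and variance $1$. Set
\[
Y_n:=\alpha_ne^{g_nE_n},\qquad x_n:=\lfloor Y_n\rfloor\geqslant\alpha_n,
\]
and let $\nu$ be the law of the point $x\in X_\alpha$ with these partial
quotients. For $T\geqslant\alpha_n$ we have
$\P(Y_n>T)=(\alpha_n/T)^{\gamma_n}=g_nT^{-\gamma_n}$, so $Y_n$ has density
$u^{-1-\gamma_n}$ on $[\alpha_n,\infty)$. Since
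$u^{-\gamma_n}\leqslant\alpha_n^{-\gamma_n}=\gamma_n$ there,
\begin{align}
\nu(x_n=j)&=\int_j^{j+1}u^{-1-\gamma_n}\,du\leqslant\frac{\gamma_n}{j}
&&\text{for integers }j\geqslant\alpha_n,\label{eq:digit}\\
\nu(x_n>T)&\leqslant g_nT^{-\gamma_n}&&\text{for all }T>0.\label{eq:tail}
\end{align}
(For $T<\alpha_n$, the right side of \eqref{eq:tail} exceeds $1$.) By
\eqref{eq:digit}, a cylinder of length $n$ has measure at most
$\gamma_0\cdots\gamma_{n-1}$. Hence $\nu$ has no atoms.

\subsection{The limit law}

The theorem of Hartman \& Wintner (\cite{HW}) states that i.i.d.\ random
variables $Z_k$ with mean $0$ and variance $1$ satisfy
$\limsup_n\sum_{k<n}Z_k/\sqrt{2n\log\log n}=1$ almost surely.

\begin{proposition}\label{prop:LIL}
The measure $\nu$ satisfies \eqref{eq:LIL}.
\end{proposition}

\begin{proof}
We have $E_k=\gamma_k\log(Y_k/\alpha_k)$ and
$\alpha_k\leqslant x_k\leqslant Y_k<x_k+1$. Therefore
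\[
0\leqslant E_k-\gamma_k\log(x_k/\alpha_k)=\gamma_k\log(Y_k/x_k)
\leqslant1/\alpha_k .
\]
By \eqref{eq:hyp}, the sum in \eqref{eq:LIL} equals
$\sum_{k<n}(E_k-1)+o(\sqrt{n\log\log n})$. Now take $Z_k=E_k-1$.
\end{proof}

\subsection{Comparison with the geometric potential}

This subsection is not used in the proof of Theorem \ref{theo:main}. Its purpose
is to show that the choice of $\nu$ loses nothing. Let $S(x)=1/x\bmod1$ be the
Gauss map. For a word $v$ of length $m$, let $x^v$ be the point with partial
quotients $v_0,\ldots,v_{m-1},\alpha_m,\alpha_{m+1},\ldots$, and put
$\Phi_v:=\prod_{k<m}(S^kx^v)^{1+\gamma_k}$. The probability measure $\nu_0$ of
\cite[Theorem 2.1(3) and Section 4.1]{SZ} is defined by
\begin{equation}\label{eq:nu0}
\nu_0(\cyl w)=\lim_{m\to\infty}
\frac{\sum_{|v|=m,\ \cyl v\subset\cyl w}\Phi_v}{\sum_{|v|=m}\Phi_v}.
\end{equation}

\begin{proposition}\label{prop:comparison}
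Let $\sum_n1/\alpha_n<\infty$ and $M:=\prod_n(1+1/\alpha_n)^2$. Then
$M^{-2}\nu\leqslant\nu_0\leqslant M^2\nu$.
\end{proposition}

\begin{proof}
Both $(S^kx^v)^{1+\gamma_k}$ and $\nu(x_k=v_k)$ lie between
$(v_k+1)^{-1-\gamma_k}$ and $v_k^{-1-\gamma_k}$. These bounds differ by a factor
of at most $(1+1/\alpha_k)^2$. Hence
$M^{-1}\leqslant\Phi_v/\nu(\cyl v)\leqslant M$ for every word $v$. Inserting this
in \eqref{eq:nu0} gives the claim on cylinders. It extends to open subsets of
$X_\alpha$, which are countable disjoint unions of cylinders, and then to Borel
sets by outer regularity.
\end{proof}

\section{Hausdorff dimension and measure}

We regard $\nu$ as a measure on $[0,1]$ and put
\[
G_n:=\prod_{k<n}\frac{g_k}{2}.
\]

\begin{lemma}\label{lemma:two-points}
Let $x<y$ be points of $X_\alpha$ and let $n$ be the first index with
$x_n\neq y_n$. If $\alpha_{n+1}\geqslant2$, then
\[
\nu([x,y])^2\leqslant16\,\gamma_n\,\frac{\max(x_n,y_n)}{G_n^2}\,(y-x).
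\]
\end{lemma}

\begin{proof}
Let $s:=\min(x_n,y_n)$, $t:=\max(x_n,y_n)$ and $m:=t-s+1\geqslant2$. The Gauss
map $S$ satisfies $S^kx=1/(x_k+S^{k+1}x)$, so
\begin{equation}\label{eq:step}
|S^kx-S^ky|=\frac{|x_k-y_k+S^{k+1}x-S^{k+1}y|}{(x_k+S^{k+1}x)(y_k+S^{k+1}y)}.
\end{equation}
The denominator lies between $x_ky_k$ and $4x_ky_k$. For $k<n$, the numerator is
$|S^{k+1}x-S^{k+1}y|$. For $k=n$, it is at least $t-s-1/2\geqslant m/4$, because
$S^{n+1}x$ and $S^{n+1}y$ lie in $(0,1/2)$. Thus
\begin{equation}\label{eq:distance}
y-x\geqslant\frac{m}{16\,st}\prod_{k<n}\frac1{4x_k^2}.
\end{equation}
Since $S$ is monotone on each interval $(1/(j+1),1/j)$, every irrational
$z\in[x,y]$ has $z_k=x_k$ for $k<n$ and $s\leqslant z_n\leqslant t$. By
\eqref{eq:digit}, the probability $p:=\nu(\{z:s\leqslant z_n\leqslant t\})$
satisfies $p^2\leqslant p\leqslant m\gamma_n/s$. Independence and
\eqref{eq:digit} now give
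\begin{equation}\label{eq:mass}
\nu([x,y])^2\leqslant\frac{m\gamma_n}{s}\prod_{k<n}\frac{\gamma_k^2}{x_k^2}.
\end{equation}
Dividing \eqref{eq:mass} by \eqref{eq:distance} proves the lemma.
\end{proof}

\begin{proposition}\label{prop:Hausdorff}
Suppose that $\sum_n\nu(x_n>G_n^2)<\infty$. Then $\nu(A)=0$ for every Borel set
$A\subset X_\alpha$ with $\mu_{1/2}(A)<\infty$. In particular, $\nu$ is
absolutely continuous with respect to $\mu_{1/2}$ and
$\mu_{1/2}(X_\alpha)=\infty$. Moreover, $\dimH(X_\alpha)=1/2$.
\end{proposition}

\begin{proof}
Put
\[
K_N:=\{x\in X_\alpha:x_n\leqslant G_n^2\text{ for all }n\geqslant N\},\qquad
\eta_N:=4\sup_{n\geqslant N}\sqrt{\gamma_n}.
\]
Then $\eta_N\to0$, and $\nu(K_N)\to1$ by the hypothesis. Take $N$ so large that
$\alpha_n\geqslant2$ for $n\geqslant N$. Let $w$ be a word of length $N$ and let
$U\subset K_N\cap\cyl w$ be non-empty. By Lemma \ref{lemma:two-points},
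$\nu([x,y])\leqslant\eta_N\sqrt{y-x}$ for all $x<y$ in $U$. As $\nu$ has no
atoms, this implies
\[
\nu([\inf U,\sup U])\leqslant\eta_N\sqrt{\diam U}.
\]
Apply this to the members of an arbitrary countable cover of $A\cap\cyl w$, after
intersecting them with $K_N\cap\cyl w$. We obtain
$\nu(A\cap K_N\cap\cyl w)\leqslant\eta_N\,\mu_{1/2}(A\cap\cyl w)$, and summing
over $w$ yields
\[
\nu(A\cap K_N)\leqslant\eta_N\,\mu_{1/2}(A).
\]
If $\mu_{1/2}(A)<\infty$, then letting $N\to\infty$ gives $\nu(A)=0$.

It remains to show that $\dimH(X_\alpha)\leqslant1/2$. By \eqref{eq:step},
$\diam\cyl w\leqslant\prod_kw_k^{-2}$ for every word $w$. For $d>1/2$, it follows
that
\[
\sum_{|w|=n}(\diam\cyl w)^d\leqslant
\prod_{k<n}\ \sum_{j\geqslant\alpha_k}j^{-2d}\xrightarrow{\,n\to\infty\,}0,
\]
since the factors are finite and tend to $0$. Hence
$\dimH(X_\alpha)\leqslant d$.
\end{proof}

\section{Proof of Theorem \ref{theo:main}}

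The first assertion is Proposition \ref{prop:LIL}. For the second, we claim that
there is $c>1$ such that, for all large $n$,
\begin{equation}\label{eq:growth}
g_n\leqslant n\qquad\text{and}\qquad\log G_n\geqslant c\,g_n\log n.
\end{equation}
Given this, \eqref{eq:tail} yields
$\nu(x_n>G_n^2)\leqslant g_nG_n^{-2/g_n}\leqslant n^{1-2c}$ for large $n$. This
is summable, and Proposition \ref{prop:Hausdorff} gives the remaining assertions.

To prove \eqref{eq:growth}, write $g_n=h(\log\alpha_n)$, where $h$ is the inverse
of $g\mapsto g\log g$ on $[1,\infty)$. The function $h$ is increasing, and
$h(u)\sim u/\log u$ as $u\to\infty$.

In case (a), it follows that $g_n\ll n/\log n$. Also $(\log G_n)/n\to\infty$,
because $g_k\to\infty$. So \eqref{eq:growth} holds with $c=2$.

In case (b), necessarily $\epsilon<1$, and we get
$n/\log n\ll g_n\leqslant(1-\epsilon+o(1))\,n$. Hence $\log g_n\sim\log n$ and
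$\log G_n\sim n\log n$. So \eqref{eq:growth} holds whenever
$1<c<1/(1-\epsilon)$. \qed

\begin{remark}
If one does not ask for equivalence with $\nu_0$, the same proof extends (b) to
$\lambda^n\ll\alpha_n\ll n^{n(2-\epsilon)}$. Give the $E_n$ the law of
$V+\frac73B$, where $V$ is uniform on $[0,1]$ and $B$ is an independent Bernoulli
variable with parameter $3/14$. This law has mean $1$ and variance $1$, so
Proposition \ref{prop:LIL} still holds. Its density is at most $1$, so
$\nu(x_n=j)\leqslant\gamma_n\log(1+1/j)\leqslant\gamma_n/j$. Apart from
independence, this bound is all that Lemma \ref{lemma:two-points} and Proposition
\ref{prop:Hausdorff} use about $\nu$. Finally, $E_n\leqslant4$ and
$n/\log n\ll g_n\ll n$ give
\[
\log x_n\leqslant\log\alpha_n+4g_n\leqslant(2-\epsilon+o(1))\,n\log n,
\qquad \log G_n^2\sim2n\log n.
\]
Hence $\nu(x_n>G_n^2)=0$ for all large $n$.
\end{remark}

\end{document}
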